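\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}

\title{Sharp rates in the selective central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference after randomized selection is usually based on a pivot that is exactly uniform for Gaussian data. Tian and Taylor showed that it is asymptotically uniform for non-Gaussian data in fixed dimension, and left high dimensions open. We bound its Kolmogorov distance from the uniform law, conditionally on selection, and prove matching lower bounds. For sub-Gaussian data, Gaussian randomization in $d$ dimensions and selection probability at least $e^{1-\ell}$, the worst-case distance has order $\sqrt{\ell(d+\ell)/n}$ over convex selection regions and $\ell\sqrt{(d+\ell)/n}$ over arbitrary ones. For logistic randomization and convex regions it has order $d/\sqrt n$, with no restriction on the selection probability. For the exponential mechanism applied to bounded data it is $O(n^{-1/2})$ in every dimension. The proofs never compare the selection probability with its Gaussian counterpart, and the results hold in regimes where the ratio of the two diverges.
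\end{abstract}

\noindent\textbf{Keywords:} selective inference, randomization, Berry--Esseen bound, Stein's method, high dimensions.

\section{Introduction}

When the data suggest the hypothesis, a test should be calibrated conditionally on the event that this hypothesis was chosen \citep{lee,fithian}. \citet{TT} proposed adding noise at the selection stage, and constructed a pivot that is exactly uniform after selection when the underlying statistic is Gaussian.

Their main result, the selective central limit theorem (Theorem 9 there), extends this to averages of $n$ independent observations. It gives an error $O(n^{-1/2})$ for test functions with three bounded derivatives, in fixed dimension. It assumes exponential moments, bounds on three derivatives of the selective likelihood ratio and of the pivot, and agreement of the selection probability with its Gaussian counterpart to relative order $n^{-1/2}$.

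In this paper we determine how large the dimension may be, and how rare the selection event, before the pivot fails. We work with the Kolmogorov distance, which directly bounds the error in the level of a test. We begin with an example in which the comparison of selection probabilities breaks down but the pivot does not.

\subsection{A first example}

\begin{example}[File drawer problem with Gaussian noise]\label{ex:file}
Let $\bar X_n$ be the mean of $n$ i.i.d.\ observations with mean $\mu_n<0$. The errors have a fixed sub-Gaussian law with variance one and positive third moment. Draw $\omega\sim N(0,1)$ and report $\bar X_n$ only if $\sqrt n\bar X_n+\omega>2$.
\end{example}

By Cram\'er's moderate deviation theorem \citep[Chapter VIII]{petrov}, the probability of reporting, divided by its value for Gaussian data, tends to infinity when $n^{-1/3}\ll|\mu_n|\ll1$. An argument that needs this ratio to converge to one therefore stops at $|\mu_n|\asymp n^{-1/3}$. We will see that the pivot is nevertheless within $C(1+n\mu_n^2)/\sqrt n$ of uniform, so it is valid whenever $\mu_n=o(n^{-1/4})$.

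The reason is that the pivot only uses the shape of the selective distribution along one direction. A large error in the normalizing constant need not change this shape.

\subsection{Rare events and growing dimension}

Several authors have extended the selective central limit theorem to rare events. \citet{MT} removed the restriction to local alternatives for noise with a smooth Lipschitz log-density. \citet{panigrahi} treated Gaussian noise and data carving for a range of events with vanishing probability. Both work in fixed dimension, and both show along the way that the true and Gaussian selection probabilities are asymptotically equivalent. \citet{bakshi} proved weak convergence, with no restriction on the selection probability, for winners chosen by a data-adaptive exponential mechanism.

Explicit dependence on the dimension is known for a related procedure, which discards the information used in selection. For convex regions in $\real^d$, \citet{RY} require the selection probability to be much larger than $d^{3/2}/\sqrt n$. \citet{PPW} give a conditional Berry--Esseen bound for unions of convex sets, with the selection probability in the denominator. These two results need only third moments. Without randomization, \citet{TT17} allow growing dimension but average over the selected model.

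We know of no earlier bound for the randomized pivot that is sharp in the dimension or in the selection probability. With Gaussian noise our bounds allow $d=o(n)$ for \emph{arbitrary} regions whose probability is bounded below. They depend on the selection probability only through its logarithm.

\subsection{Outline of the paper}

There are three main results:
\begin{itemize}
\item a dimension-free selective Berry--Esseen theorem, with no condition on the selection probability or on the derivatives of the pivot (Theorem \ref{thm:main});
\item a version for Gaussian noise and arbitrary selection regions (Theorem \ref{thm:gauss});
\item lower bounds showing that both are sharp up to constants (Theorem \ref{thm:lower}).
\end{itemize}
Section \ref{sec:setup} sets up the problem and Section \ref{sec:BE} states these results. Section \ref{sec:multiple} treats several rounds of selection. The upper bounds are proved in Section \ref{sec:proof}, and the remaining proofs are in the appendix.

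\section{The selective distribution and its pivot}\label{sec:setup}

Let $n\ge2$ and $T=\mu+n^{-1}\sum_{i=1}^n\xi_i$, where under $\F$ the $\xi_i\in\real^p$ are i.i.d.\ with mean zero and covariance $\Sigma$. Every quantity may depend on $n$. Put $Z=\sqrt n(T-\mu)$.

A selection algorithm sees $T$ and independent noise $\omega\sim\Q$. Fix one of its outcomes $M$, and let $W(z)$ be the $\Q$-probability of selecting $M$ when $Z=z$. The selection probability $\pi$ and the selective distribution $\F^*$ are
\[
\pi=\E W(Z),\qquad \frac{d\F^*}{d\F}=\frac{W(Z)}{\pi}.
\]
The target is $\eta^T\mu$, where $\eta$ may depend on $M$ and $\sigma_\eta^2=\eta^T\Sigma\eta>0$. Write
\[
s(z)=\eta^Tz/\sigma_\eta,\qquad s_i=s(\xi_i),\qquad S=s(Z),\qquad \nu=\Sigma\eta/\sigma_\eta=\E[s_1\xi_1],
\]
so that $s(\nu)=1$. In this notation the pivot of \citet[Lemma 7]{TT} is
\begin{equation}\label{eq:pivot}
P(z)=\frac{\int_0^\infty W_t(z)\,dt}{\int_{-\infty}^\infty W_t(z)\,dt},\qquad W_t(z)=W(z+t\nu)\,e^{-ts(z)-t^2/2}.
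\end{equation}
As a function of $T$, it involves $\mu$ only through $\eta^T\mu$. We study
\[
\Delta=\sup_{0<u<1}\big|\F^*(P(Z)\le u)-u\big|.
\]

We write $\|\cdot\|_r$ for the $L^r(\F)$ norm, and $\|X\|_{\psi_1}=\inf\{t>0:\E e^{|X|/t}\le2\}$. For vectors, $|\cdot|$, $|\cdot|_1$ and $|\cdot|_\infty$ are the Euclidean, $\ell_1$ and maximum norms. The derivative in direction $\nu$ is $\partial_\nu$. Each result involves a constant $K\ge1$, and \emph{the positive constants $C,c$ depend only on $K$}.

\section{Selective Berry--Esseen theorems}\label{sec:BE}

\subsection{A dimension-free bound}

Our condition limits the relative effect of two random observations on $W$. Fix $\lambda\ge1$. For nonrandom $z\in\real^p$ and $\theta\in[0,1]^2$, let
\[
\zeta=z+n^{-1/2}(\theta_1\xi_1+\theta_2\xi_2).
\]
For $f\in C^2(\real^p)$ define the random variable
\[
J(f)=|f(\zeta)|+\frac1\lambda\sum_{i=1}^2\big|Df(\zeta)[\xi_i]\big|+\frac1{\lambda^2}\sum_{i,j=1}^2\big|D^2f(\zeta)[\xi_i,\xi_j]\big|,
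\]
and, if $f>0$,
\[
\Gamma(f)=\frac{J(f)}{f(z)}+\frac{f(z)}{f(\zeta)}.
\]

\begin{definition}[Stability]
A positive function $W\in C^2(\real^p)$ is \emph{$(\lambda,K)$-stable} if $\|\Gamma(W)\|_{60}\le K$ for all $z$ and $\theta$.
\end{definition}

The exponent $60$ is a convenient choice for H\"older's inequality. Stability does not change when $W$ is translated or multiplied by a constant, so it places no restriction on $\mu$ or $\pi$. Since $\partial_\nu W(z)=\E\big[s_1DW(z)[\xi_1]\big]$, it implies
\[
\tau:=\sup_z|\partial_\nu\log W(z)|\le K\lambda.
\]

\begin{theorem}[Selective Berry--Esseen theorem]\label{thm:main}
Suppose that $\|s_1\|_{\psi_1}\le K$ and that $W$ is $(\lambda,K)$-stable. Then
\[
\Delta\le C\,\frac{(1+\tau)\lambda^2}{\sqrt n}.
\]
If in addition $t\mapsto\log W(z+t\nu)$ is concave for every $z$, then $\Delta\le C\lambda^2/\sqrt n$.
\end{theorem}

\subsection{Affine selection events}

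Suppose that $M$ is selected when $\sqrt nAT+\omega$ falls in a given Borel set of positive Lebesgue measure, where $A\in\real^{d\times p}$. Absorbing $\sqrt nA\mu$ into the set, we have
\begin{equation}\label{eq:affine}
W(z)=\Q(Az+\omega\in\cK),\qquad \cK\subseteq\real^d.
\end{equation}
The first result covers independent logistic noise. It is proved in Appendix \ref{app:cor}.

\begin{corollary}\label{cor:logistic}
Let $\omega$ have density $e^{-\varphi}$, where $\varphi\in C^2(\real^d)$, $|\nabla\varphi|_\infty\le K$ and $\|\nabla^2\varphi\|_{\rm op}\le K$. Suppose that $\|s_1\|_{\psi_1}\le K$, and that $\|v^TA\xi_1\|_{\psi_1}\le K$ for all unit vectors $v$. Then, for every $\cK$,
\[
\Delta\le C\,\frac{(1+|A\nu|_1)\,d}{\sqrt n}\le C\,\frac{d^{3/2}}{\sqrt n}.
\]
If $\cK$ and $\varphi$ are convex, then $\Delta\le Cd/\sqrt n$.
\end{corollary}

\begin{remark}
For fixed $d$, Corollary \ref{cor:logistic} gives the $n^{-1/2}$ bound of \citet{TT} for all test functions of bounded variation, uniformly in $\mu$ and $\cK$. Stability is a relative bound on two derivatives, while their hypothesis is an absolute bound on three, so the two abstract conditions are not nested. Stability does hold for the logistic noise used in their worked examples.
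\end{remark}

With Gaussian noise, the stability of $W$ deteriorates where $W$ is small. The selection probability must then enter the bound.

\begin{theorem}[Gaussian randomization]\label{thm:gauss}
Let $\omega\sim N(0,I_d)$ in \eqref{eq:affine}. Suppose that
\[
\E e^{ts_1}\le e^{K^2t^2/2},\qquad \E e^{v^TA\xi_1}\le e^{K^2|v|^2/2}\qquad(t\in\real,\ v\in\real^d).
\]
Put $\ell=\log(e/\pi)$. Then
\[
\Delta\le C\ell\sqrt{\frac{d+\ell}{n}}\quad\text{for every }\cK,\qquad\qquad
\Delta\le C\sqrt{\frac{\ell(d+\ell)}{n}}\quad\text{for convex }\cK.
\]
\end{theorem}

Any nonsingular noise covariance can be absorbed into $A$. It is not necessary to know $\pi$: if the algorithm has $N$ possible outcomes, the realized one has $\pi\ge\alpha/N$ with probability at least $1-\alpha$. For example, choosing the $k$ largest coordinates of $\sqrt nT+\omega$ gives convex regions with $N\le d^k$. The pivot is then valid when $k\log d\,(d+k\log d)=o(n)$.

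\subsection{Back to the file drawer problem}

In Example \ref{ex:file}, $d=1$ and $\cK$ is a half-line. Chebyshev's inequality gives $\pi\ge\frac34\bar\Phi(4+\sqrt n|\mu_n|)$, where $\bar\Phi$ is the standard normal survival function. Hence $\ell\le C(1+n\mu_n^2)$, and Theorem \ref{thm:gauss} gives $\Delta\le C(1+n\mu_n^2)/\sqrt n$, as claimed. With logistic noise, Corollary \ref{cor:logistic} gives $\Delta\le C/\sqrt n$ for all $\mu_n$.

\subsection{Lower bounds}

One family of distributions shows that the rates are sharp. For $p=d\ge2$, take $\mu=0$, $\eta=e_1$ and
\begin{equation}\label{eq:hard}
\xi_1=\big(\varepsilon,\ \sqrt{1+\varepsilon/2}\;\gamma\big),
\end{equation}
where $\varepsilon$ is uniform on $\{-1,1\}$ and $\gamma\sim N(0,I_{d-1})$ is independent of it. Then $\Sigma=I_d$ and $\E e^{v^T\xi_1}\le e^{3|v|^2/4}$, so the moment conditions above hold with $A=I_d$ and an absolute constant $K$. The following theorem is proved in Appendix \ref{app:lower}.

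\begin{theorem}\label{thm:lower}
There are absolute constants $c,K>0$ such that the following hold for the data \eqref{eq:hard} and all $n,d\ge2$.
\begin{enumerate}
\item[(a)] Let $A=I_d$, $\omega\sim N(0,I_d)$ and $\ell\ge32$. There is a convex region with $\pi\ge e^{1-\ell}$ and
\[
\Delta\ge c\min\big\{1,\sqrt{\ell(d+\ell)/n}\big\}.
\]
There is also a union of two convex regions with $\pi\ge e^{1-\ell}$ and
\[
\Delta\ge c\min\big\{1,\ell\sqrt{(d+\ell)/n}\big\}.
\]
\item[(b)] For $A=I_d$ and independent standard logistic noise, there is a convex region with $\Delta\ge c\min\{1,d/\sqrt n\}$.
\item[(c)] Let $d=2$, $1\le\lambda\le\sqrt n$ and $0\le\tau_0\le\lambda$. There is a $(\lambda,K)$-stable $W\le1$ with $\tau\le\tau_0$ and $\Delta\ge c\min\{1,(1+\tau_0)\lambda^2/\sqrt n\}$. When $\tau_0=0$ it is log-concave.
\end{enumerate}
\end{theorem}

Thus, with Gaussian noise and bounded $\ell$, the exact range of uniform validity is $d=o(n)$. For fixed $d\ge2$ it is $\ell=o(n^{1/2})$ over convex regions and $\ell=o(n^{1/3})$ over all regions. In particular, conditioning on signs to make a region convex can strictly enlarge the range of validity.

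\subsection{Remainders and variance estimates}

A linearizable statistic may carry a remainder, and $\Sigma$ is usually unknown. No rate follows from the remainder being $o_p(n^{-1/2})$ alone, as a deterministic remainder $n^{-1/2}/\log n$ shows. The proof in \citet{TT} also sets it to zero. For bounded $\lambda$ we can account for both effects.

Suppose that selection and inference use $\hat Z=Z+r$, so the selective law is $d\hat\F^*\propto W(\hat Z)\,d\F$. Let $\hat P$ be the pivot computed from $\hat Z$ and an estimate $\hat\Sigma$ with $\eta^T\hat\Sigma\eta>0$. Both $r$ and $\hat\Sigma$ are functions of the data. Given a norm $\Omega$, put
\[
\hat\alpha=\frac{\sigma_\eta^2}{\eta^T\hat\Sigma\eta},\qquad \hat\nu=\frac{\hat\alpha\,\hat\Sigma\eta}{\sigma_\eta},\qquad
e_n=\Omega(r)+|s(r)|+\Omega(\hat\nu-\nu)+|\hat\alpha-1|.
\]

\begin{lemma}\label{lem:plugin}
Assume the hypotheses of Theorem \ref{thm:main} with $\lambda=1$. Suppose also that $\log W$ is $1$-Lipschitz for $\Omega$, that $\|\Omega(\xi_1)\|_{\psi_1}\le K$, and that $\E e^{4\Omega(r)}\le K$. Then, for $0<\epsilon\le1/2$,
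\[
\sup_{0<u<1}|\hat\F^*(\hat P\le u)-u|\le C\big(n^{-1/2}+\epsilon^{1/2}+\F(e_n>\epsilon)^{1/4}\big).
\]
\end{lemma}

The last probability is computed \emph{before} selection. The proof is in Appendix \ref{app:plugin}. We do not claim a plug-in version over the whole range of Theorem \ref{thm:gauss}.

\section{Multiple randomizations}\label{sec:multiple}

Consider $k$ rounds of the exponential mechanism of \citet{mcsherry}. In round $l$ the analyst proposes a finite set $\mathcal V_l\subset\{v\in\real^p:|v|_1\le\beta_l\}$, which may depend on the earlier outcomes. One element $v\in\mathcal V_l$ is drawn with probability proportional to $\exp(\sqrt n\,v^TT)$. We condition on the whole sequence of outcomes.

\begin{corollary}\label{cor:expmech}
Let $\beta=\sum_l\beta_l$ and suppose that $\|s_1\|_{\psi_1}\le K$. Then, for every $\mu$ and every sequence of outcomes,
\[
\Delta\le\frac{C}{\sqrt n}\Big(1+\beta\,\big\||\xi_1|_\infty\big\|_{\psi_1}\Big)^2.
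\]
\end{corollary}

\begin{proof}
Let $\lambda$ be the quantity in parentheses. We may assume $\lambda\le c\sqrt n$. Each round contributes to $\log W$ an affine function minus a log-sum-exp function, so $\log W$ is concave. The gradient and Hessian of a log-sum-exp function are a mean and a covariance over $\mathcal V_l$. Hence
\[
|D\log W[x]|\le2\beta|x|_\infty,\qquad |D^2\log W[x,y]|\le\beta^2|x|_\infty|y|_\infty.
\]
With $X=\beta(|\xi_1|_\infty+|\xi_2|_\infty)$ this gives $\Gamma(W)\le Ce^{2X/\sqrt n}(1+X/\lambda)^2$. Since $\|X\|_{\psi_1}\le2\lambda$, the function $W$ is $(\lambda,C)$-stable, and Theorem \ref{thm:main} applies.
\end{proof}

For instance, pick $k$ of $p$ treatments one at a time at a fixed temperature. If the responses are bounded and their variances are bounded below, the pivot for each winner has error $O(k^2/\sqrt n)$, whatever the value of $p$.

\section{Proof}\label{sec:proof}

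We use the method of \citet{stein} in the single direction $\nu$, through the operator
\[
\cL f(z)=\partial_\nu f(z)-s(z)f(z).
\]
Along each line, the equation we solve is the usual Stein equation for a one-dimensional density \citep[see][]{CS}. Its solution is the minimum of two positive functions, each linear in $W$. This allows us to bound the error \emph{relative} to the size of the solution. The minimum has a kink, which we handle with the symmetrization of \citet{SZ} and a weighted variance bound. The use of first and second differences under resampling follows \citet{chatterjee}.

Throughout, $\delta=\lambda^2/\sqrt n$ and $Z_k=n^{-1/2}\sum_{i>k}\xi_i$. We write $\E_i$ for integration over $\xi_i$ alone.

\subsection{A relative Stein bound}

\begin{lemma}\label{lem:calc}
\begin{enumerate}
\item[(a)] $J(fg)\le2J(f)J(g)$. If $f,g>0$, then $\Gamma(fg)\le2\Gamma(f)\Gamma(g)$.
\item[(b)] Let $f=\int f_t\,dt$ with $f_t>0$, and suppose we may differentiate twice under the integral. Then $\Gamma(f)\le\int\Gamma(f_t)\,f_t(z)\,dt/f(z)$.
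\item[(c)] If $\E\Gamma(f)\le\kappa(z)$ for all $z,\theta$, then for $k=1,2$,
\[
\E(f/\kappa)(Z_k)\le\E f(Z)\le\E(\kappa f)(Z_k).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the product rule. In (b), use the triangle inequality for $J(f)$, and Jensen's inequality for $x\mapsto1/x$ to bound $f(z)/f(\zeta)$. For (c), the same Jensen inequality gives $f(z)/\kappa(z)\le\E f(\zeta)\le\kappa(z)f(z)$. Take $\theta=(1,0)$ or $(1,1)$ and condition on $Z_k$.
\end{proof}

For positive $a,b\in C^2(\real^p)$ and $m=\min(a,b)$, define
\[
\cL m=\mathbf 1\{a<b\}\,\cL a+\mathbf 1\{a\ge b\}\,\cL b.
\]

\begin{lemma}\label{lem:key}
Suppose that $\|s_1\|_{24}\le C$. Let $\kappa$ be a measurable function such that
\begin{equation}\label{eq:kappa}
\|\Gamma(a)+\Gamma(b)\|_{30}\le\kappa(z)\quad\text{for all }z,\theta,
\end{equation}
and suppose that $B=\max_{k=1,2}\E(m\kappa^{15})(Z_k)$ is finite. Then for every $\psi\in C^2(\real)$ with $0\le\psi\le1$ and $|\psi'|,|\psi''|\le1$,
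\[
\big|\E[\psi(S)\cL m(Z)+\psi'(S)m(Z)]\big|\le C\delta B.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: making the two functions comparable.}
Fix a smooth nondecreasing $\chi$ that equals the identity on $(-\infty,1]$ and is constant on $[2,\infty)$. Put
\[
\tilde a=b\,e^{\chi(\log(a/b))},\qquad\tilde b=a\,e^{\chi(\log(b/a))}.
\]
Then $m\le\tilde a,\tilde b\le Cm$. Also $\tilde a=a$ on a neighbourhood of $\{a\le b\}$, and $\tilde b=b$ on a neighbourhood of $\{a\ge b\}$. Writing $\psi$ for $\psi\circ s$, we get
\[
\psi\cL m+\psi'm=\cL(\psi\tilde a)-\mathbf 1\{a\ge b\}\,\cL\big(\psi(\tilde a-\tilde b)\big).
\]
It therefore suffices to show that $|\E(I\,\cL Q)(Z)|\le C\delta B$ for the two pairs
\[
(Q,I)=(\psi\tilde a,\ 1),\qquad(Q,I)=\big(\psi(\tilde a-\tilde b),\ \mathbf 1\{a\ge b\}\big).
\]
In both cases $Q\ge0$ where $I=1$, and $Q\le0$ where $I=0$.

Let $\Gamma=\Gamma(a)+\Gamma(b)\ge1$. Then $\Gamma^{-1}\le m(\zeta)/m(z)\le\Gamma$. At $\zeta$, in the directions $\xi_1,\xi_2$, the first derivatives of $\log a$ and $\log b$ are bounded by $\lambda\Gamma^2$, and the second derivatives by $2\lambda^2\Gamma^4$. Since $\chi'$ and $\chi''$ are bounded, the same holds up to constants for $\log\tilde a$ and $\log\tilde b$. Hence
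\[
J(\tilde a)+J(\tilde b)\le Cm(z)\Gamma^5,\qquad J(1/\tilde a)\le C\Gamma^5/m(z).
\]
Moreover $J(\psi)\le(1+|s_1|+|s_2|)^2$. H\"older's inequality now gives
\begin{equation}\label{eq:JQ}
\|J(Q)\|_4\le C(m\kappa^5)(z),\qquad\|J(1/\tilde a)\|_4\le C(\kappa^5/m)(z).
\end{equation}

\emph{Step 2: symmetrization.}
Let $\xi_i'$ be independent copies of the $\xi_i$, let $s_i'=s(\xi_i')$, and let $\E'$ integrate over these copies. Let $Z^{(i)}$ be $Z$ with $\xi_i$ replaced by $\xi_i'$. Define
\[
U_i=\E'\big[(s_i-s_i')(Q(Z)-Q(Z^{(i)}))\big],\qquad
\bar U_i=\E'\big[|s_i-s_i'|(Q(Z)-Q(Z^{(i)}))\big].
\]
In this step $I,Q$ denote values at $Z$, and $I',Q'$ values at $Z^{(1)}$. By exchangeability,
\[
\E[SIQ]=\tfrac{\sqrt n}{2}\,\E\big[(s_1-s_1')(IQ-I'Q')\big].
\]
We have
\[
IQ-I'Q'=\tfrac12(I+I')(Q-Q')+\tfrac12(I-I')(Q+Q').
\]
The sign property in Step 1 gives $|(I-I')(Q+Q')|\le(I-I')(Q-Q')$. Swapping $\xi_1$ and $\xi_1'$ in the terms containing $I'$, we obtain
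\begin{equation}\label{eq:sym}
\Big|\E[SIQ]-\tfrac{\sqrt n}2\E[IU_1]\Big|\le\tfrac{\sqrt n}2\E[I\bar U_1].
\end{equation}

Next, $\E_1\bar U_1=0$ by antisymmetry, and $\frac12\E_1U_1=\E_1[s_1Q(Z)]$. For fixed $z$ put $\zeta_t=z+t\xi_1/\sqrt n$. Taylor's formula and $\nu=\E[s_i\xi_i]$ give
\begin{align*}
\sqrt n\,\E_1[s_1Q(\zeta_1)]-\partial_\nu Q(z)&=n^{-1/2}\int_0^1(1-t)\,\E_1\big[s_1D^2Q(\zeta_t)[\xi_1,\xi_1]\big]\,dt,\\
\partial_\nu Q(\zeta_1)-\partial_\nu Q(z)&=n^{-1/2}\int_0^1\E_2\big[s_2D^2Q(\zeta_t)[\xi_1,\xi_2]\big]\,dt.
\end{align*}
By \eqref{eq:JQ}, both sides have $L^1$ norm at most $C\delta(m\kappa^5)(z)$. Integrating $z$ against the law of $Z_1$,
\[
\E\big|\partial_\nu Q(Z)-\tfrac{\sqrt n}2\E_1U_1\big|\le C\delta B.
\]
We combine this with \eqref{eq:sym} and the symmetry of $I$ in the observations:
\begin{equation}\label{eq:reduce}
|\E[I\,\cL Q]|\le C\delta B+\frac1{2\sqrt n}\E\Big|\sum_i(U_i-\E_iU_i)\Big|+\frac1{2\sqrt n}\E\Big|\sum_i(\bar U_i-\E_i\bar U_i)\Big|.
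\end{equation}

\emph{Step 3: a weighted variance bound.}
Let $V_i$ be the summands of either sum in \eqref{eq:reduce}. Condition on $Z_2=z$, and put $\epsilon=\lambda/\sqrt n$. Consider a function $(x,y)\mapsto f(z+(x+y)/\sqrt n)$ with $x\in\{0,\xi_1\}$ and $y\in\{0,\xi_2\}$. By the fundamental theorem of calculus, its first differences have $L^4$ norm at most $\epsilon\sup_\theta\|J(f)\|_4$. Its mixed second difference has $L^4$ norm at most $\epsilon^2\sup_\theta\|J(f)\|_4$.

Let $V_1^0$ be $V_1$ with $\xi_2$ replaced by $0$, and $V_2^0$ be $V_2$ with $\xi_1$ replaced by $0$. Put $V_i^1=V_i-V_i^0$. Then $\E_iV_i^0=\E_iV_i^1=0$. The variables $V_i$ and $V_i^0$ are built from first differences of $Q$, and $V_i^1$ from mixed second differences. Since $\|s_i-s_i'\|_{12}\le C$, \eqref{eq:JQ} gives
\[
\|V_i\|_3+\|V_i^0\|_3\le C\epsilon\,m\kappa^5,\qquad\|V_i^1\|_3\le C\epsilon^2m\kappa^5\qquad(i=1,2).
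\]
Let $h(x,y)=1/\tilde a(z+(x+y)/\sqrt n)$ and $h=h(\xi_1,\xi_2)$. By the centering properties,
\begin{align*}
\E[V_1V_2h]={}&\E\big[V_1^0V_2^0\{h-h(\xi_1,0)-h(0,\xi_2)+h(0,0)\}\big]+\E[V_1^1V_2^1h]\\
&+\E\big[V_1^0V_2^1\{h-h(\xi_1,0)\}\big]+\E\big[V_1^1V_2^0\{h-h(0,\xi_2)\}\big].
\end{align*}
By H\"older's inequality and \eqref{eq:JQ}, each of the four terms is at most $C\epsilon^4m\kappa^{15}$ in absolute value. Likewise $\E[V_1^2h]\le C\epsilon^2m\kappa^{15}$. Removing the conditioning,
\[
\E\frac{(\sum_iV_i)^2}{\tilde a(Z)}\le C(n\epsilon^2+n^2\epsilon^4)B\le C\lambda^4B.
\]
Also $\E\tilde a(Z)\le CB$, because $\tilde a(\zeta)\le Cm(z)\Gamma$. The Cauchy--Schwarz inequality gives $\E|\sum_iV_i|\le C\lambda^2B$, and \eqref{eq:reduce} completes the proof.
\end{proof}

The factor $\psi$ lets us use the same bound to control $\E m(Z)$.

\begin{lemma}\label{lem:close}
In the setting of Lemma \ref{lem:key}, suppose that for some $L\ge1$,
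\begin{equation}\label{eq:three}
B\le C(\E m(Z)+\pi)<\infty,\qquad\E|\cL m(Z)|\le C\pi,\qquad\E[m(Z)\mathbf 1\{|S|>L\}]\le C\pi.
\end{equation}
Then $|\E\cL m(Z)|\le CL\delta\pi$. If $m\le2W$, then $|\E\cL m(Z)|\le C\delta\pi$.
\end{lemma}

\begin{proof}
Taking $\psi=1$ gives $|\E\cL m(Z)|\le C\delta(\E m(Z)+\pi)$, which proves the second claim.

Now take $\psi(s)=\frac12(1+\tanh(s/L))$. Then $\psi'\ge0$, and $\psi'\ge c/L$ on $[-L,L]$. Hence
\[
\frac cL\big(\E m(Z)-C\pi\big)\le\E[\psi'(S)m(Z)]\le C\pi+C\delta(\E m(Z)+\pi).
\]
If $L\delta$ is below a small constant, this gives $\E m(Z)\le CL\pi$, and the first claim follows. Otherwise it follows from $\E|\cL m(Z)|\le C\pi$.
\end{proof}

\subsection{The Stein solution}

Fix $u\in(0,1)$ and $R\in(0,\infty]$. With $W_t$ as in \eqref{eq:pivot}, set
\[
G_\pm=\int_0^RW_{\pm t}\,dt,\qquad P_R=\frac{G_+}{G_++G_-},\qquad a=uG_-,\qquad b=(1-u)G_+.
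\]
Then $a\ge b$ exactly when $P_R\le u$. Direct differentiation gives $\cL W_t=\partial_tW_t$, so $\cL G_+=W_R-W$ and $\cL G_-=W-W_{-R}$. Therefore
\begin{equation}\label{eq:stein}
\cL m=(u-\mathbf 1\{P_R\le u\})W+\mathcal E,\qquad
\mathcal E=(1-u)W_R\mathbf 1\{a\ge b\}-uW_{-R}\mathbf 1\{a<b\}.
\end{equation}

Suppose that $W$ is log-concave along $\nu$. Then $W_t\le W\exp\{t(\partial_\nu\log W-s)-t^2/2\}$. On one of the two half-lines the linear term is nonpositive, so in this case
\begin{equation}\label{eq:logconcave}
m\le\min(G_+,G_-)\le2W.
\end{equation}
We will also use the elementary bound
\begin{equation}\label{eq:tilt}
\Gamma(e^{ts})\le2e^{|t|(|s_1|+|s_2|)/\sqrt n}\big(1+|t|(|s_1|+|s_2|)/\lambda\big)^2.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

Since $\Delta\le1$, we may assume that $\delta$ is below a small constant. Take $L=\tau+1$ and $R=\sqrt n/(120K)$. Since $L\le C\lambda\le C\delta\sqrt n$, we have $R\ge8L$.

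For $|t|\le R$, \eqref{eq:tilt} gives $\|\Gamma(e^{ts})\|_{60}\le C(1+|t|/\lambda)^2$. By Lemma \ref{lem:calc}(a),
\begin{equation}\label{eq:Wt}
\|\Gamma(W_t)\|_{30}+\|\Gamma(We^{ts})\|_{30}\le C(1+|t|/\lambda)^2,\qquad|t|\le R.
\end{equation}
By the definition of $\tau$,
\begin{equation}\label{eq:slope}
|\partial_t\log W_t+s+t|\le\tau,\qquad t\in\real.
\end{equation}

\emph{Moments of $S$.}
Let $f=We^{ts}$ and $N(t)=\E f(Z)$. Integrating one observation at a time and using \eqref{eq:Wt} shows that $N$ is finite on $[-R,R]$. For $|t|\le1/\lambda$, \eqref{eq:Wt} and Lemma \ref{lem:calc}(c) give
\[
|N'(t)|=\sqrt n\,\big|\E[s_1(f(Z)-f(Z_1))]\big|\le C\lambda\E f(Z_1)\le C\lambda N(t).
\]
Since $N(0)=\pi$, we get $N(\pm1/\lambda)\le C\pi$. By Lemma \ref{lem:calc}(c) again,
\begin{equation}\label{eq:moment}
\E(We^{|s|/\lambda})(Z_k)\le C\pi,\qquad k=0,1,2.
\end{equation}

\emph{The function $\kappa$.}
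Consider the probability density on $[0,R]$ proportional to $W_{\pm t}(z)$. By \eqref{eq:slope}, its logarithmic derivative is at most $-1$ for $t\ge L+|s|$. Its mass beyond $L+|s|+x$ is therefore at most $e^{-x}$, and its second moment is at most $C(L+|s|)^2$. By Lemma \ref{lem:calc}(b) and \eqref{eq:Wt}, condition \eqref{eq:kappa} holds with
\[
\kappa=C(1+|s|/\lambda)^2.
\]

Integrating \eqref{eq:slope} on the half-line where $ts\ge0$ gives $m\le W\int_0^\infty e^{(\tau-|s|)t-t^2/2}dt$. Thus $\E m(Z)<\infty$, and $m\le W$ where $|s|>L$. This proves the third condition in \eqref{eq:three}. Where $|s|\le L$ we have $\kappa\le C$. So, everywhere,
\[
m\kappa^{15}\le Cm/\kappa+CWe^{|s|/\lambda}.
\]
The first condition in \eqref{eq:three} follows from Lemma \ref{lem:calc}(c) and \eqref{eq:moment}.

\emph{The truncation error.}
Suppose first that $|s|\le R/8$. By \eqref{eq:slope}, $W_t\le We^{-t^2/4}$ for $|t|\ge R$, and $G_\pm\ge W\int_0^1e^{-Rt}dt\ge W/(2R)$. Hence
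\begin{equation}\label{eq:trunc}
|\mathcal E|\le C\delta W,\qquad|P-P_R|\le Ce^{-R^2/4}\le C\delta\qquad\text{on }\{|s|\le R/8\}.
\end{equation}
Now suppose that $|s|>R/8$. By \eqref{eq:slope}, $W_{\pm R}\le W+(\tau+|s|+R)G_\pm$, so $|\mathcal E|\le W+10|s|m\le11|s|W$. By \eqref{eq:moment},
\begin{equation}\label{eq:tail}
\E\big[|S|W(Z)\mathbf 1\{|S|>R/8\}\big]\le\frac8R\E[S^2W(Z)]\le C\delta\pi.
\end{equation}
Therefore $\E|\mathcal E(Z)|\le C\delta\pi$. By \eqref{eq:stein}, this gives the second condition in \eqref{eq:three}.

\emph{Conclusion.}
Lemma \ref{lem:close} and \eqref{eq:stein} give $|\F^*(P_R(Z)\le u)-u|\le CL\delta$ for every $u$. In the log-concave case, \eqref{eq:logconcave} improves this to $C\delta$. By \eqref{eq:trunc} and \eqref{eq:tail}, $|P-P_R|\le C\delta$ outside an event of $\F^*$-probability at most $C\delta$. The same bounds therefore hold for $P$. \qed

\subsection{Proof of Theorem \ref{thm:gauss}}

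We apply H\"older's inequality with an exponent $q$ of order $\ell$, as in the proof of the level-$k$ inequalities \citep[Chapter 9]{odonnell}. We also use the following consequence of \citet[Theorem 2.2]{pisier}. If $\Q=N(0,I_d)$, $q\ge2$, and $\rho\in C^1(\real^d)$ has $\Q$-mean zero, then
\begin{equation}\label{eq:pisier}
\|\rho\|_{L^q(\Q)}\le C\sqrt q\,\big\||\nabla\rho|\big\|_{L^q(\Q)}
\end{equation}
with an absolute constant.

\begin{lemma}\label{lem:gauss}
Assume the hypotheses of Theorem \ref{thm:gauss}. Let $q\ge2$ and $\lambda^2=\sqrt{q(d+q)}$. If $d+q\le cn$ for a small enough $c$, then $\|\Gamma(W)\|_{60}\le CW(z)^{-1/q}$ for all $z,\theta$.
\end{lemma}

\begin{proof}
Put $y_i=A\xi_i$, $x=A(\zeta-z)$ and $h(\omega)=\mathbf 1\{Az+\omega\in\cK\}$. Define
\[
E=e^{x^T\omega-|x|^2/2},\qquad N_i=y_i^T(\omega-x),\qquad k_1=EN_i,\qquad k_2=E(N_iN_j-y_i^Ty_j).
\]
Shifting the Gaussian variable gives
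\[
W(\zeta)=\E_\Q[hE],\qquad DW(\zeta)[\xi_i]=\E_\Q[hk_1],\qquad D^2W(\zeta)[\xi_i,\xi_j]=\E_\Q[hk_2].
\]
The same identities with $h=1$ show that $\E_\Q k_1=\E_\Q k_2=0$. For every function $\rho$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
|\E_\Q[h\rho]|\le W(z)^{1-1/q}\|\rho\|_{L^q(\Q)}.
\end{equation}

Write $\Lambda$ for any function of the form $Ce^{C|\omega|^2/n}$, and put $Y=|\omega|+\sqrt d$. Since $d+q\le cn$, the chi-square moment generating function gives
\begin{equation}\label{eq:chi}
\|\Lambda\|_{L^{2q}(\Q)}\le C,\qquad\|Y\|_{L^{2q}(\Q)}\le C\sqrt{d+q}.
\end{equation}
In the rest of the proof, the norms $\|\cdot\|_r$ are taken over the data with $\omega$ fixed, and $r$ is at most an absolute constant.

\emph{The terms without derivatives.}
We have $\E e^{v^Tx}\le e^{K^2|v|^2/n}$. Consequently
\[
\E e^{60|x|^2}=\E_\Q\E e^{\sqrt{120}\,x^T\omega}\le\E_\Q\Lambda\le C,
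\]
and so $\|E\|_r\le\Lambda$ and $\|1/E\|_{60}\le\Lambda$. By Jensen's inequality, $W(z)/W(\zeta)\le\E_\Q[h/E]/W(z)$. Minkowski's inequality, \eqref{eq:holder} and \eqref{eq:chi} now give
\[
\|W(\zeta)/W(z)\|_{60}+\|W(z)/W(\zeta)\|_{60}\le CW(z)^{-1/q}.
\]

\emph{The derivatives.}
For a unit vector $v$, the sub-Gaussian assumption and $d\le n$ give
\[
\|v^Ty_i\|_r\le C,\qquad\|v^Tx\|_r\le C/\sqrt n,\qquad\|y_i^Ty_j\|_r\le Cd,\qquad\|N_i\|_r\le CY.
\]
The derivatives of the kernels with respect to $\omega$, in direction $v$, are
\begin{align*}
\partial_vk_1&=E\{v^Ty_i+(v^Tx)N_i\},\\
\partial_vk_2&=E\{(v^Ty_i)N_j+(v^Ty_j)N_i+(v^Tx)(N_iN_j-y_i^Ty_j)\}.
\end{align*}
Since $1+Y/\sqrt n\le\Lambda$, we get $\|\partial_vk_1\|_{60}\le\Lambda$ and $\|\partial_vk_2\|_{60}\le\Lambda Y$.

Let $X$ be any function of $(\xi_1,\xi_2)$ with $\|X\|_{60/59}\le1$, and put $\rho_l(\omega)=\E[Xk_l]$. Each $\rho_l$ has $\Q$-mean zero, and $|\nabla\rho_1|\le\Lambda$, $|\nabla\rho_2|\le\Lambda Y$. Apply \eqref{eq:holder}, \eqref{eq:pisier} and \eqref{eq:chi}, and take the supremum over $X$. This gives
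\[
\|DW(\zeta)[\xi_i]\|_{60}\le C\sqrt q\,W(z)^{1-1/q},\qquad
\|D^2W(\zeta)[\xi_i,\xi_j]\|_{60}\le C\lambda^2W(z)^{1-1/q}.
\]
Since $\sqrt q\le\lambda$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Take
\[
q=480K^2\ell,\qquad\lambda^2=\sqrt{q(d+q)},\qquad L^2=8K^2\ell,\qquad R=\infty.
\]
We may assume that $\delta$ is below a small constant. Then $d+q\le\delta^2n$, so Lemma \ref{lem:gauss} applies. The function $W\le1$ has bounded derivatives. Hence $G_\pm\in C^2$, and \eqref{eq:stein} holds with $P_R=P$ and $\mathcal E=0$. In particular $\E|\cL m(Z)|\le\pi$. Using the half-line where $ts\ge0$, we also get $m\le2$.

Since $q\le\lambda^2$ and $q\le\delta^2n$, \eqref{eq:tilt} gives
\[
\|\Gamma(e^{ts})\|_{60}\le Ce^{Ct^2/n}(1+|t|/\lambda)^2\le Ce^{t^2/q}.
\]
Together with Lemma \ref{lem:gauss} and $W\le1$, this gives
\[
\|\Gamma(W_t)\|_{30}\le C\big\{e^{t^2/4}/W(z+t\nu)\big\}^{4/q}.
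\]
By Lemma \ref{lem:calc}(b) and the concavity of $x\mapsto x^{4/q}$,
\[
\|\Gamma(G_\pm)\|_{30}\le C\Big(\frac1{G_\pm(z)}\int_0^\infty e^{\mp ts-t^2/4}\,dt\Big)^{4/q}.
\]
So \eqref{eq:kappa} holds with $\kappa=C(e^{s^2}/m)^{4/q}$, and
\[
m\kappa^{15}\le Cm^{1-60/q}e^{s^2/(8K^2)}.
\]

The sub-Gaussian assumption gives $\E e^{s(Z_k)^2/(4K^2)}\le\sqrt2$ for $k=0,1,2$. We split the expectation defining $B$ into three parts.
\begin{itemize}
\item The set $\{|s|>L\}$ contributes at most $Ce^{-L^2/(8K^2)}\le C\pi$, because $m\le2$. The same estimate with $k=0$ proves the third condition in \eqref{eq:three}.
\item The set $\{m<\pi\}$ contributes at most $C\pi^{1-60/q}\le C\pi$.
\item On the remaining set $\kappa\le C$, so $m\kappa^{15}\le Cm/\kappa$. By Lemma \ref{lem:calc}(c), it contributes at most $C\E m(Z)$.
\end{itemize}
Thus \eqref{eq:three} holds, and Lemma \ref{lem:close} gives $\Delta\le CL\delta\le C\ell\sqrt{(d+\ell)/n}$.

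If $\cK$ is convex, then $W$ is log-concave, since a convolution of log-concave functions is log-concave \citep{prekopa}. By \eqref{eq:logconcave} and Lemma \ref{lem:close}, $\Delta\le C\delta\le C\sqrt{\ell(d+\ell)/n}$.
\end{proof}

\appendix

\section{Proof of Corollary \ref{cor:logistic}}\label{app:cor}

We may assume $d\le c\sqrt n$. Write $W=\int_\cK f_w\,dw$, where $f_w(z)=e^{-\varphi(w-Az)}$. The bounds on $\varphi$ justify differentiating twice under the integral.

Put $y_i=A\xi_i$, $x=A(\zeta-z)$ and $v=\nabla\varphi(w-Az)$. The vector $v$ is nonrandom, and $|v|\le K\sqrt d$. We have
\begin{gather*}
|\log f_w(\zeta)-\log f_w(z)|\le K|x|_1,\\
|D\log f_w(\zeta)[\xi_i]|\le|v^Ty_i|+K|x||y_i|,\qquad
|D^2\log f_w(\zeta)[\xi_i,\xi_j]|\le K|y_i||y_j|.
\end{gather*}
The norm $\||x|_1\|_{\psi_1}\le2Kd/\sqrt n$ is as small as we wish. For each fixed $r$, the variables $v^Ty_i$ and $|y_i|$ have $L^r$ norm at most $C\sqrt d$, and $|x||y_i|$ has $L^r$ norm at most $Cd/\sqrt n\le C$. By H\"older's inequality, every $f_w$ is $(\sqrt d,C)$-stable. By Lemma \ref{lem:calc}(b), so is $W$.

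Finally, $\tau\le K|A\nu|_1\le K\sqrt d\,|A\nu|$, and $|A\nu|=\sup_{|v|=1}\E[s_1v^Ty_1]\le C$. If $\cK$ and $\varphi$ are convex, then $W$ is log-concave by Pr\'ekopa's theorem. Both claims follow from Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Write $Z=(S,V)$. The law of $S$ is symmetric and has finite support in $[-\sqrt n,\sqrt n]$. Given $S=s$,
\[
V\sim N\big(0,(1+s/(2\sqrt n))I_{d-1}\big).
\]
We use weights $W(s,v)=w(s)\rho(v)$ with $w$ even. The pivot is then the survival function, evaluated at $S$, of the density proportional to $w(s)e^{-s^2/2}$. Let $s_0>0$ be the upper quartile of this density. Let $H(s)$ be the mean of $\rho(V)$ under the normal law above.

\begin{lemma}\label{lem:lower}
Let $\beta\ge0$. Suppose that $H(s)\ge e^{\beta s}H(-s)$ for all $s\ge0$ in the support of $S$, or that $H(-s)\ge e^{\beta s}H(s)$ for all such $s$. Then $\Delta\ge\frac18\tanh(\beta s_0/2)$.
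\end{lemma}

\begin{proof}
We may assume $\Delta\le1/8$. Then $\F^*(|S|\ge s_0)\ge\frac12-2\Delta\ge\frac14$. Under $\F^*$, given $|S|=s>0$, the odds of the two signs are $H(s):H(-s)$. Also $P<1/2$ exactly when $S>0$, and $P>1/2$ exactly when $S<0$. Therefore
\[
2\Delta\ge|\F^*(S>0)-\F^*(S<0)|\ge\E_{\F^*}\tanh(\beta|S|/2)\ge\tfrac14\tanh(\beta s_0/2).\qedhere
\]
\end{proof}

\emph{Proof of (a).}
Put $k=d-1$ and $t=\sqrt\ell/4$, so that $t^2\ge2$. Take $\cK=\cK_1\times\cK_2$, with a convex set $\cK_2\subset\real^k$ chosen below. Then $H(s)=\Pr(\sigma_s\gamma\in\cK_2)$, where $\sigma_s^2=2+s/(2\sqrt n)\in[3/2,5/2]$.

If $\ell\ge k$, let $\cK_2=\{y:y_1>t\}$. Since the normal hazard rate at $x$ is at least $x$,
\[
\frac{d}{d\sigma^2}\log\bar\Phi(t/\sigma)\ge\frac{t^2}{2\sigma^4}.
\]
Lemma \ref{lem:lower} therefore applies with $\beta=c\ell/\sqrt n$.

If $\ell<k$, let $F_k$ be the $\chi^2_k$ distribution function and define $x_0$ by $F_k(x_0)=e^{-t^2}$. Let $\cK_2=\{y:|y|^2\le2x_0\}$, so that
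\[
H(s)=F_k\Big(\frac{x_0}{1+s/(4\sqrt n)}\Big).
\]
We use two standard facts: $F_k(k)\ge1/2$, and $F_k(k-2t\sqrt k)\le e^{-t^2}$ \citep[Lemma 1]{LM}. They give $k-2t\sqrt k\le x_0<k$, and so $0<\log(k/x_0)\le\sqrt{\ell/k}$.

The function $r\mapsto\log F_k(e^r)$ is concave, because $\log\chi^2_k$ has a log-concave density. Its slope to the left of $\log x_0$ is therefore at least
\[
\frac{\log F_k(k)-\log F_k(x_0)}{\log(k/x_0)}\ge(t^2-\log2)\sqrt{k/\ell}\ge c\sqrt{k\ell}.
\]
For $0\le s\le\sqrt n$ it follows that $H(-s)\ge H(0)\ge e^{\beta s}H(s)$, with $\beta=c\sqrt{k\ell/n}$.

In both cases $\beta\ge c\sqrt{\ell(d+\ell)/n}$. For the convex region take $\cK_1=\real$, so that $s_0>1/2$. For the union take $\cK_1=\{y:|y|>t\}$. The density proportional to $w(s)e^{-s^2/2}$ is then that of $Y/2+Y'$, where $Y\sim N(0,2)$ is conditioned on $|Y|>t$ and $Y'\sim N(0,1/2)$ is independent. This sum exceeds $t/2$ with probability at least $1/4$, so $s_0\ge t/2$. Lemma \ref{lem:lower} gives the two bounds on $\Delta$.

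It remains to bound $\pi$. Since $w\ge w(0)\ge2\bar\Phi(t)$, $H$ is monotone and $S$ is symmetric, we have $\pi\ge\bar\Phi(t)H(0)$. For $t^2\ge2$ both factors are at least $e^{-2t^2}$. Hence $\pi\ge e^{-\ell/4}\ge e^{1-\ell}$.

\emph{Proof of (b).}
For a standard logistic variable $\omega_j$, we have $e^t\,\Q(x+\omega_j>t)\uparrow e^x$ as $t\to\infty$. Take $\cK=\real\times(t,\infty)^{d-1}$. By monotone convergence,
\[
H(s)/H(-s)\longrightarrow\exp\{(d-1)s/(2\sqrt n)\}.
\]
The support of $S$ is finite, so for large $t$ Lemma \ref{lem:lower} applies with $\beta=(d-1)/(4\sqrt n)$ and $s_0>1/2$.

\emph{Proof of (c).}
With the same logistic noise, take
\[
w(s)=\Q(|\tau_0s+\omega_1|>t),\qquad\rho(v)=\Q(\lambda v+\omega_2>t).
\]
The first two derivatives of the logistic density are bounded in absolute value by the density itself. Hence $\tau\le\tau_0$, and
\[
|DW[x]|\le\lambda|x|_1W,\qquad|D^2W[x,y]|\le\lambda^2|x|_1|y|_1W.
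\]
Since $\xi_1\in\real^2$ is sub-Gaussian and $\lambda\le\sqrt n$, the function $W$ is $(\lambda,K)$-stable with an absolute $K$. It is log-concave when $\tau_0=0$.

As $t\to\infty$, we have $H(s)/H(-s)\to e^{\lambda^2s/(2\sqrt n)}$. Also $s_0$ tends to the upper quartile of $\frac12N(\tau_0,1)+\frac12N(-\tau_0,1)$, which exceeds $\max(\tau_0,1/2)$. Take $t$ large and apply Lemma \ref{lem:lower} with $\beta=\lambda^2/(4\sqrt n)$. \qed

\section{Proof of Lemma \ref{lem:plugin}}\label{app:plugin}

We may assume $n\ge C$. The Doob martingale differences $d_i$ of $\log W(Z)$ satisfy
\[
|d_i|\le n^{-1/2}\big(\Omega(\xi_i)+\E\Omega(\xi_i)\big).
\]
Hence $\E[e^{2d_i}\mid\xi_1,\dots,\xi_{i-1}]\le1+C/n$, and by Jensen's inequality
\[
\E W(Z)^2\le Ce^{2\E\log W(Z)}\le C\pi^2.
\]
It follows that $\E_{\F^*}|X|\le C\|X\|_2$ for every function $X$ of the data.

Put $p_\epsilon=\F(e_n>\epsilon)$. The total variation distance between $\hat\F^*$ and $\F^*$ is at most
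\[
\E|W(\hat Z)-W(Z)|/\pi\le C\|e^{\Omega(r)}-1\|_2\le C(\epsilon+p_\epsilon^{1/4}).
\]
So it suffices to work under $\F^*$.

The pivot $P(Z)$ is the mass of $(S,\infty)$ under the probability density $f(t)\propto W(Z+(t-S)\nu)e^{-t^2/2}$. Since $\Omega(\nu)\le\E[|s_1|\Omega(\xi_1)]\le C$, we have $f(t)\le Ce^{C|t|-t^2/2}$. Similarly, $\hat P$ is the mass of $(s(\hat Z),\infty)$ under the density proportional to
\[
W\big(\hat Z+(t-s(\hat Z))\hat\nu\big)\,e^{-\hat\alpha t^2/2}.
\]
On $\{e_n\le\epsilon\}$, the two thresholds differ by at most $\epsilon$. The logarithms of the two unnormalized densities differ by at most $C\epsilon(1+|S|+|t|)+\epsilon t^2/2$. Integrating against $f$ gives $|\hat P-P(Z)|\le C\epsilon^{1/2}$ on the event $\{e_n\le\epsilon,\ |S|\le\epsilon^{-1/2}\}$.

By Chebyshev's inequality, the complement of this event has $\F$-probability at most $p_\epsilon+\epsilon$. Its $\F^*$-probability is therefore at most $C(p_\epsilon+\epsilon)^{1/2}$. Theorem \ref{thm:main} gives $\Delta\le Cn^{-1/2}$, and the lemma follows. \qed

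\end{document}
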